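\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\QD}{Q^{\mathrm{D}}}
\newcommand{\QN}{Q^{\mathrm{N}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The semiclassical Dirichlet problem for the defocusing NLS equation]{The Dirichlet problem for the defocusing nonlinear Schr\"odinger equation in the semiclassical limit: choking and memory}
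\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unified transform represents solutions of the defocusing nonlinear Schr\"odinger equation on the half-line in terms of two boundary values, of which only one can be prescribed. For oscillatory Dirichlet data of strongly supersonic type, Miller and Qin proposed a local semiclassical formula for the missing Neumann value, and asked what happens for other data. We determine the semiclassical limit of the exact solution for a class of large, time-dependent data that contains theirs and extends through the sonic transition into the subsonic regime. The time interval may have any length, and there is no restriction on wave breaking in the interior. Past the sonic transition the inflow is choked. If the driving frequency then falls, waves emitted earlier return to the boundary and the Dirichlet-to-Neumann map acquires a memory. We prove that the Neumann value converges strongly, and that its limit is an explicit function of the unique solution of a scalar integral relation of Abel type. The weak limits of mass and momentum in the interior are given by a convex minimization problem.
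\end{abstract}
\maketitle

\section{Introduction}
We study the solution $q=q^\eps(x,t)$ of the defocusing nonlinear Schr\"odinger equation
\begin{equation}
\ii\eps q_t+\eps^2q_{xx}-2|q|^2q=0,\quad x>0,\quad 0<t\le T,
\label{eq:NLS}
\end{equation}
that starts from rest and is driven at the boundary:
\begin{equation}
q(x,0)=0,\qquad q(0,t)=\QD(t):=\chi_0(t/\eps)H(t)e^{\ii S(t)/\eps}.
\label{eq:data}
\end{equation}
The amplitude $H$, the phase $S$ and the final time $T$ do not depend on $\eps\in(0,1)$. We call $\mu:=-S'$ the \emph{driving frequency}. The smooth function $\chi_0$ takes values in $[0,1]$, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$; it serves only to make the data compatible at the corner. By a theorem of Carroll and Bu \cite{CB}, if $\QD$ is of class $C^2$ there is a unique solution in $C([0,T];H^2(\R_+))\cap C^1([0,T];L^2(\R_+))$.

With $p:=\eps q_x$, equation \eqref{eq:NLS} is the compatibility condition of the Lax pair
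\begin{equation}
\eps\psi_x=\begin{bmatrix}-\ii z&q\\ \bar q&\ii z\end{bmatrix}\psi,\qquad
\eps\psi_t=\begin{bmatrix}-2\ii z^2-\ii|q|^2&2zq+\ii p\\ 2z\bar q-\ii\bar p&2\ii z^2+\ii|q|^2\end{bmatrix}\psi.
\label{eq:Lax}
\end{equation}
The unified transform \cite{FIS} recovers $q$ from the spectral data of both equations, so it needs the Neumann value $\QN(t):=p(0,t)$ as well as $\QD$. The two are linked by the \emph{global relation}, which has no known explicit solution for general $\QD$. Finding the Dirichlet-to-Neumann map $\QD\mapsto\QN$ is therefore the main difficulty of the theory.

Miller and Qin \cite{MQ} took up this problem in the semiclassical limit $\eps\downarrow0$. For a class of analytic pulses with $\mu>6H^2$ they proposed the local formula
\begin{equation}
\QN\approx\ii U\QD,\qquad U:=\sqrt{\mu-2H^2},
\label{eq:MQ}
\end{equation}
and they constructed a solution of \eqref{eq:NLS} that satisfies \eqref{eq:data} and \eqref{eq:MQ} up to small errors. This does not yet identify the limit of $q^\eps$, because a direct stability estimate loses a factor that is exponentially large in $1/\eps$. They ended by asking what happens when their inequality is weakened to $\mu>3H^2$, then to $\mu>2H^2$, and finally dropped, so that $U$ becomes imaginary. In this paper we find the limit of $q^\eps$ itself, for data that may pass through all of these regimes.

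\subsection{The semiclassical global relation}
The following conditions are in force throughout.
\begin{assumption}\label{as:reg}
The functions $H$ and $\mu$ are continuous on $[0,T]$ and of class $C^2$ on $(0,T]$, with $|H'|+|\mu'|\le Ct^{-1/2}$. Also $\mu>0$ on $[0,T]$ and $H>0$ on $(0,T]$.
\end{assumption}

The plane wave $\eta e^{\ii(ux-\mu t)/\eps}$ solves \eqref{eq:NLS} when $u^2+2\eta^2=\mu$. Its Riemann invariants are $\alpha=-u/2-\eta$ and $c=-u/2+\eta$, and its characteristic velocities are $2(u\pm\eta)$. It is \emph{supersonic}, \emph{sonic} or \emph{subsonic} according as $u>\eta$, $u=\eta$ or $u<\eta$. At each time $t$ we label the plane waves of frequency $\mu(t)$ having $\eta>0$ and $u\ge0$ by $c\in(-\sqrt\mu/2,\sqrt{\mu/2}\,]$:
\begin{equation}
u=\tfrac13\big(\sqrt{6\mu-8c^2}-2c\big),\qquad \eta=c+\tfrac12u,\qquad \alpha=-c-u.
\label{eq:state}
\end{equation}
We refer to this wave as \emph{the state $c$}. Its amplitude $\eta$ increases with $c$. Its mass flux $2\eta^2u=u(\mu-u^2)$ increases strictly up to the sonic value $c=\sqrt{\mu/12}$ and decreases strictly afterwards.

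Let $\fb(t)$ label the state with $\eta=\min(H,\sqrt{\mu/3})$, and $\fc(t)$ the state with $\eta=\min(H,\sqrt{\mu/2})$:
\begin{equation}
\fb:=\begin{cases}H-U/2,&\mu\ge3H^2,\\ \sqrt{\mu/12},&\mu<3H^2,\end{cases}\qquad
\fc:=\begin{cases}H-U/2,&\mu\ge2H^2,\\ \sqrt{\mu/2},&\mu<2H^2.\end{cases}
\end{equation}
A state $c\in[\fb,\fc]$ has either $\eta=H$ or $u\le\eta<H$. In the second case it is joined to the boundary amplitude $H$ by a monotone stationary layer of width of order $\eps$. The Neumann value of this layer is $\mathcal N_ce^{\ii S/\eps}$, where
\begin{equation}
\mathcal N_c(t):=\frac1H\Big(-(H^2-\eta^2)\sqrt{H^2-u^2}+\ii\eta^2u\Big).
\label{eq:N}
\end{equation}
If $\eta=H$, the first term is zero and we recover \eqref{eq:MQ}.

It remains to say which state is selected. Let $r(z):=\sqrt{(z-\alpha)(z-c)}$, cut along $[\alpha,c]$ and with $r\sim z$ at infinity, and write $y_+:=\max(y,0)$. For real $k$ set
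\begin{equation}
\gamma(k):=\sqrt{\big((k-\alpha)(c-k)\big)_+},\qquad j_c(t,k):=(u-2k)\gamma(k),\qquad
J_c(t,k):=\frac{2\eta^2-2uk-4k^2}{r(k)}\mathbf 1_{k\notin[\alpha,c]}.
\label{eq:jc}
\end{equation}
The last two functions are the boundary value and the normal derivative of the harmonic function $\im[(u-2z)r(z)]$ on the upper half-plane. One may think of $j_c$ as the rate at which the plane wave carries mass of spectral parameter $k$ into the domain. For a subsonic state this rate is negative when $u/2<k<c$.

\begin{definition}\label{def:GR}
A measurable function $\beta$ on $[0,T]$ with $\fb\le\beta\le\fc$ solves the \emph{semiclassical global relation} if the function
\begin{equation}
\Phi_\beta(t,k):=\int_0^tj_{\beta(s)}(s,k)\,ds
\end{equation}
satisfies, for almost every $t$,
\begin{equation}
\Phi_\beta(t,k)\ge0\quad\text{for }k\ge0,\qquad\text{and}\qquad\Phi_\beta(t,k)=0\quad\text{for }k\ge\beta(t)_+.
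\label{eq:GR}
\end{equation}
\end{definition}
The inequality says that the boundary cannot take back more than it has emitted. The equality says that $\beta$ can fall below a positive level $k$ only when everything emitted at that level has come back.

Our second condition on the data keeps the flow at the boundary directed into the domain, with amplitude at most $H$.
\begin{assumption}\label{as:in}
For all $t\in[0,T]$, $K(t):=\max_{0\le s\le t}\fb(s)_+$ satisfies $K(t)\le\fc(t)_+$.
\end{assumption}
It holds, with no limit on $T$ or on the size of the data, in each of the following cases.
\begin{itemize}
\item $\mu\ge6H^2$, so that $K=0$. This covers all the data considered in \cite{MQ}.
\item $\fb_+$ is nondecreasing. An example is an amplitude that grows from $0$ to any value at fixed frequency.
\item $\mu\le2H^2$ and $\mu(t)\ge\frac16\max_{s\le t}\mu(s)$. Here $U$ is imaginary or zero, and $\mu$ may oscillate.
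\end{itemize}

\subsection{Main results and outline of the paper}
Our main result identifies the Dirichlet-to-Neumann map in the limit.
\begin{theorem}[limit of the Neumann value]\label{thm:DtN}
Under Assumptions~\ref{as:reg} and~\ref{as:in}, the semiclassical global relation has exactly one solution $\beta$, up to sets of measure zero. The Neumann value of the solution of \eqref{eq:NLS}--\eqref{eq:data} is bounded uniformly in $\eps$ and $t$, and for every $1\le n<\infty$,
\begin{equation}
\lim_{\eps\downarrow0}\int_0^T\big|\eps q^\eps_x(0,t)-\mathcal N_{\beta(t)}(t)e^{\ii S(t)/\eps}\big|^n\,dt=0.
\end{equation}
\end{theorem}

\begin{corollary}[choking and memory]\label{cor:memory}
Under the same assumptions, $\beta=\fb$ almost everywhere if and only if $\fb_+$ is nondecreasing. In that case
\begin{equation}
\mathcal N_\beta=\begin{cases}\ii UH,&\mu\ge3H^2,\\
H^{-1}\big(-(H^2-\mu/3)^{3/2}+\ii(\mu/3)^{3/2}\big),&\mu<3H^2.\end{cases}
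\label{eq:local}
\end{equation}
In general no local formula exists. For every $L>0$ there are two sets of Dirichlet data satisfying both assumptions that coincide on a time interval of length $L$, while the limiting Neumann values differ at almost every point of that interval.
\end{corollary}

These statements answer the three questions of \cite{MQ} for the data covered by our assumptions. Formula \eqref{eq:MQ} persists down to $\mu=3H^2$. Beyond that point it is replaced by the boundary layer formula \eqref{eq:N}, and the flow is choked: no increase of $H$ raises the mass flux $2H\im\mathcal N_\beta$ above $2(\mu/3)^{3/2}$. The same formula continues to hold when $U$ is imaginary.

The function $\beta$ also determines the limit in the interior. Let $|D|$ be the Fourier multiplier with symbol $|\xi|$, acting on functions of $k$. For $k<0$ define
\begin{equation}
\mathcal V_t(k,y):=\int_0^t\big(y-\Phi_\beta(t,k)+\Phi_\beta(s,k)\big)_+\,J_{\beta(s)}(s,k)\,ds,
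\label{eq:V}
\end{equation}
and set $\mathcal V_t:=0$ for $k>0$. This is convex in $y$, because $J_c\ge0$ for $k<0$.

\begin{theorem}[weak limit in the interior]\label{thm:bulk}
Let Assumptions~\ref{as:reg} and~\ref{as:in} hold. For every $x\ge0$ and $t\in[0,T]$, the functional
\begin{equation}
\mathcal E[\sigma]:=\frac12\int\sigma\,|D|\sigma\,dk-x\int\sigma\,dk+\int\mathcal V_t(k,\sigma(k))\,dk
\label{eq:E}
\end{equation}
has a unique minimizer $\sigma_{x,t}$ among all $\sigma\in H^{1/2}(\R)$ with $0\le\sigma\le\Phi_\beta(t,\cdot)$. Moreover,
\begin{equation}
\lim_{\eps\downarrow0}\int_0^x|q^\eps|^2\,dy=\frac2\pi\int\sigma_{x,t}\,dk,\qquad
\lim_{\eps\downarrow0}\int_0^x\im\big(\overline{q^\eps}\,\eps q^\eps_y\big)\,dy=-\frac4\pi\int k\,\sigma_{x,t}\,dk.
\end{equation}
\end{theorem}
No smoothness of the limiting flow is assumed, so the theorem applies however many dispersive shock waves have formed.

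The proofs work with the exact solution throughout. In \S\ref{sec:spectral} we take a limit of the logarithm of the Jost solution. Subharmonicity shows that a single point of the spectral axis separates the waves entering the domain from those leaving it, and it gives an ordering principle for returning waves. In \S\ref{sec:boundary} we combine these facts with an inequality from the boundary layer, and show that the state at the boundary is a plane wave at almost every time. Theorem~\ref{thm:DtN} and Corollary~\ref{cor:memory} follow. Theorem~\ref{thm:bulk} is proved in \S\ref{sec:bulk}, and \S\ref{sec:remarks} lists what remains open. Two propositions about the Jost solution are proved in the appendices.

\subsection{Related work}
The closest work is \cite{MQ}. It was preceded by the papers of Fokas and Kamvissis \cite{FK}, on linearizable boundary conditions, and of Kamvissis \cite{K}, whose semiclassical asymptotics involve the unknown Neumann value. Lin and Zhang \cite{LZ} and Chiron and Rousset \cite{CR} justified the hydrodynamic limit with a homogeneous Neumann condition, and Gui and Zhang \cite{GZ} justified a Dirichlet boundary layer for the Gross--Pitaevskii equation. These three results hold while the limiting flow is smooth. On the whole line, limits after breaking go back to Lax and Levermore \cite{LL} and, for \eqref{eq:NLS}, to Jin, Levermore and McLaughlin \cite{JLM}. The functional \eqref{eq:E} is a descendant of theirs.

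For fixed $\eps$ and decaying Dirichlet data, the Neumann value and the large-time behavior are analyzed in \cite{AK,ACK}. For asymptotically time-harmonic data, Lenells \cite{L} found five families that contain all possible time-harmonic Neumann values, and Fromm, Lenells and Quirchmayr \cite{FLQ} constructed solutions realizing the supersonic family. For constant $H$ and $\mu$, the two lines of \eqref{eq:local} belong to the third and first of Lenells' families. We know of no earlier derivation of a semiclassical Dirichlet-to-Neumann map with memory.

Several of our tools adapt known ideas. The sign properties \eqref{eq:W} underlie Sakhnovich's work on Weyl functions in the quarter plane \cite{S}. Subharmonicity of Lyapunov exponents is used as by Craig and Simon \cite{CS}. The ordering principle is a weak form of the ordering of Whitham velocities \cite{Lev}, and was suggested by the kinetic description of soliton gases \cite{El}. The boundary layer inequality comes from dividing the solution by a stationary profile, a device of Lassoued and Mironescu \cite{LM}. Lemma~\ref{lem:sum} writes the flux of the modulated energy (see \cite{LZ}) as a sum rule in the spirit of Killip and Simon \cite{KS}.

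\section{Spectral Description of the Semiclassical Limit}\label{sec:spectral}
Only Assumption~\ref{as:reg} is used until \S\ref{sec:proof1}. We write $z=k+\ii\delta$, $H_*:=\max H$ and $\Sigma:=[0,\infty)\times[0,T]$. Constants $C$ do not depend on $\eps$.

\subsection{The Jost solution and uniform bounds}
Let $\theta:=zx+2z^2t$. For $z\in\C_+$, let $\psi$ be the solution of the first equation in \eqref{eq:Lax} with $\psi e^{-\ii\theta/\eps}\to(0,1)^{\mathsf T}$ as $x\to+\infty$. It is standard that $\psi$ is analytic in $z$ and also solves the second equation; see \cite{FIS,S}. By \eqref{eq:Lax}, the function $W:=|\psi_2|^2-|\psi_1|^2$ satisfies
\begin{equation}
\eps W_x=-2\delta|\psi|^2,\qquad\eps W_t=-8\delta\big(k|\psi|^2+\im(\bar q\psi_1\bar\psi_2)\big).
\label{eq:W}
\end{equation}
Hence $W>0$, and the Weyl function $m:=\psi_1/\psi_2$ obeys $|m|<1$. We have $\psi_2=e^{G^\eps/\eps}$, where
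\begin{equation}
G^\eps=\ii\theta-\int_x^\infty\bar qm\,dy,\qquad\partial_tG^\eps=2\ii z^2+\ii|q|^2+(2z\bar q-\ii\bar p)m.
\label{eq:G}
\end{equation}

\begin{proposition}\label{prop:bound}
We have $|\QN(t)|\le C$ on $[0,T]$. Moreover $|m(0,t,z)-\QD(t)/(2\ii z)|\le C|z|^{-2}$ on the set $\mathcal D:=\{|z|\ge2H_*+1,\ -\pi/4\le\arg z\le3\pi/4\}$, to which $m(0,t,\cdot)$ extends analytically.
\end{proposition}
The proof is in Appendix~\ref{app:A}. The time derivatives of the mass $\int|q|^2dx$ and the energy $\int(|p|^2+|q|^4)\,dx$ are the values at $x=0$ of $2\im(\bar qp)$ and $-2\re(\bar p\,\eps q_t)$. Therefore
\begin{equation}
\int_0^\infty\big(|q|^2+|q|^4+|p|^2\big)\,dx\le C,\qquad\int_X^\infty|q|^2\,dx\le\frac CX.
\label{eq:energy}
\end{equation}
The second bound follows from the first by differentiating $\int\min(x/X,1)|q|^2dx$ in $t$.

\subsection{Semiclassical behavior of the Jost solution}
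Let $\mathcal P$ denote the Poisson extension from $\R$ to $\C_+$.
\begin{proposition}\label{prop:limit}
Every sequence $\eps\downarrow0$ has a subsequence along which $G^\eps$ converges locally uniformly on $\Sigma\times\C_+$. The real part $F$ of the limit has the following properties.
\begin{itemize}
\item[(a)] $F=\mathcal P\Phi-\delta(x+4kt)$, where $0\le\Phi(x,t,k)\le C(1+|k|)$, $\int(1+k^2)\Phi\,dk\le C$, and $\Phi=0$ at $t=0$. Both $F$ and $\Phi$ are nonincreasing in $x$. The function $F(0,t,z)$ is nondecreasing in $t$ if $k<-H_*/2$ and nonincreasing if $k>H_*/2$.
\item[(b)] There is $g\in L^2(\Sigma)$ with $|\nabla_{x,t}\mathcal P\Phi|\le(1+|z|)g$. At $x=0$ we have $|\partial_t\mathcal P\Phi|\le C(1+|z|)$.
\item[(c)] At every point of $\Sigma$,
\[
\int_x^\infty|q|^2dy\to M:=\frac2\pi\int\Phi\,dk,\qquad\int_x^\infty\im(\bar qp)\,dy\to P:=-\frac4\pi\int k\Phi\,dk.
\]
\item[(d)] $M(0,\cdot)$ is Lipschitz, and $\frac8\pi\int k^2\Phi(0,t,k)\,dk=\int_0^t\mu(s)M_t(0,s)\,ds$.
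\end{itemize}
\end{proposition}
The proof is in Appendix~\ref{app:B}. We fix such a subsequence from now on.

Functions on $\C_+$ are extended to the lower half-plane by $f(\bar z)=f(z)$. We call a function \emph{subharmonic} if it is locally bounded and has nonnegative distributional Laplacian. Let $f$ be harmonic on $\C_+$ and bounded on bounded sets. It has boundary values almost everywhere, and a normal derivative $\partial_\delta f$, which is a distribution on $\R$. The Laplacian of its extension is $2\partial_\delta f$, carried by $\R$. By Green's formula, the pairing of either trace with a test function is the integral of $f$ against a bounded function of bounded support in $\C_+$. The traces of $F$ are $\Phi$ and
\begin{equation}
\Psi:=\partial_\delta F=-x-4kt-|D|\Phi.
\label{eq:Psi}
\end{equation}

\subsection{Subharmonicity and the stagnation point}
\begin{lemma}\label{lem:two}
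Let $\ell$ be a polygonal path in $\Sigma$ with endpoints $\xi$ and $\xi'$. There is a subharmonic function $L$ on $\C$ such that, almost everywhere,
\begin{equation}
|F(\xi,z)-F(\xi',z)|\le L(z)\le F(\xi,z)+F(\xi',z)-2\min_\ell F(\cdot,z).
\label{eq:two}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:energy} and averaging, we can shift $\ell$ to the right by at most $\eps$ so that the following holds. Along the path, \eqref{eq:Lax} is a traceless system $\dot\psi=\mathbf A\psi$ with $\int\|\mathbf A\|\le C\eps^{-2}(1+|z|)^2$. Its transfer matrix $\mathbf T(z)$ is entire and unimodular, and $\|\mathbf T(\bar z)\|=\|\mathbf T(z)\|$. So $L^\eps:=\eps\log\|\mathbf T\|$ is subharmonic and symmetric.

Let $\varphi$ be a solution with $|\varphi(\xi)|=1$, and write $\varphi=a\psi+\varphi^\perp$ with $\varphi^\perp$ orthogonal to $\psi$. Constancy of the Wronskian gives $|\varphi^\perp|\le|\psi(\xi)|/|\psi|$. Differentiation gives $\dot a=\langle(\mathbf A+\mathbf A^*)\varphi^\perp,\psi\rangle/|\psi|^2$. With $\lambda:=|\psi(\xi')|/|\psi(\xi)|$ we obtain
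\[
\max(\lambda,\lambda^{-1})\le\|\mathbf T\|\le\lambda+\lambda^{-1}+2|\psi(\xi)||\psi(\xi')|\int\frac{\|\mathbf A\|}{|\psi|^2},
\]
where the lower bound uses $\|\mathbf T^{-1}\|=\|\mathbf T\|$. Now $\eps\log|\psi|=\re G^\eps+O(\eps)$. By \eqref{eq:G}, Proposition~\ref{prop:bound} and \eqref{eq:energy}, this is uniformly bounded on bounded subsets of $\Sigma\times\C_+$. Any local weak-$*$ limit of $L^\eps$ has the required properties.
\end{proof}

If the minimum is attained at an endpoint, the two bounds in \eqref{eq:two} agree. For a horizontal segment this shows that $F(x,t,\cdot)-F(y,t,\cdot)$ is subharmonic when $x<y$. Thus $\Psi$ is nonincreasing in $x$.

Call a harmonic function $f$ on $\C_+$ a \emph{flux} if $|f+4k\delta|\le C(1+|z|)$ for some $C$, and $|f|$ is subharmonic on $\C$.

\begin{lemma}\label{lem:flux}
Fix $v\in\R$. At almost every point of almost every line with direction $(v,1)$, the derivative $(\partial_t+v\partial_x)F$ exists for all $z\in\C_+$ and is a flux. The same is true of $\partial_tF(0,t,\cdot)$ for almost every $t$, with a constant independent of $t$.
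\end{lemma}
\begin{proof}
On almost every such line, the increments of $\mathcal P\Phi$ are bounded by $C(1+|z|)\int g$. On $x=0$ this holds with $g=1$. Take a Lebesgue point of $g$ on the line at which $F$ is differentiable along the line for a countable dense set of $z$. The difference quotients are harmonic and uniformly bounded on bounded sets. They therefore converge on all of $\C_+$, to a function $f$ with the stated growth. Apply Lemma~\ref{lem:two} to the segment of duration $h$ starting at this point, and divide by $h$. As $h\downarrow0$, both bounds converge to $|f|$, boundedly on bounded sets. Hence $|f|$ is subharmonic.
\end{proof}

\begin{lemma}[existence of a stagnation point]\label{lem:sign}
Let $f$ be a flux with boundary value $j$ and normal derivative $J$. Then $J$ is a measure without atoms, whose variation on a bounded interval is controlled by the constant in the growth condition. There is $k_*\in[-\infty,\infty]$ such that $f\ge0$ near $(-\infty,k_*)$ and $f\le0$ near $(k_*,\infty)$. Consequently
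\begin{equation}
j\ge0\ \text{and}\ J\ge0\quad\text{on }(-\infty,k_*),\qquad j\le0\ \text{and}\ J\le0\quad\text{on }(k_*,\infty).
\label{eq:sign}
\end{equation}
\end{lemma}
\begin{proof}
By Caccioppoli's inequality, $|f|\in H^1_{\rm loc}(\C)$. Let $\Omega$ be a union of components of $\{z\in\C_+:f\ne0\}$, and put $f_\Omega:=|f|\mathbf 1_\Omega$. Then $f_\Omega\in H^1_{\rm loc}(\C)$. Test the inequality $\Delta|f|\ge0$ with $\zeta\min(nf_\Omega,1)$, where $0\le\zeta\in C_c^\infty(\C)$, and let $n\to\infty$. The result is $\int\nabla f_\Omega\cdot\nabla\zeta\le0$, so $f_\Omega$ is subharmonic. In particular $f$ is the difference of the subharmonic functions $f_+$ and $(-f)_+$. This proves the assertions about the measure $J$.

For large $R$ we have $\pm f>0$ on the quadrants $S_\pm:=\{\delta>R,\ \mp k>R\}$. Suppose that a component $\Omega$ meets neither of them. Then $f_\Omega$ is supported in two strips of width $2R$. By the mean value inequality, its supremum $s(\rho)$ on $|z|\le\rho$ satisfies $s(\rho)\le C\rho^{-1}s(2\rho)$. Three iterations and the quadratic growth of $f$ give $s(\rho)\le C/\rho$ for large $\rho$, so $\Omega$ is empty. Thus the sets $\Omega_\pm:=\{\pm f>0\}$ are connected.

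Call $k\in\R$ positive if $f(k+\ii\delta)>0$ for all small $\delta>0$, and define negative points likewise. A positive point $k$ can be joined to infinity by a simple curve in $\Omega_+$ that ends with a ray in $S_+$. The connected set $\Omega_-$ lies to the right of this curve, so $f\ge0$ near $(-\infty,k)$. Similarly $f\le0$ near $(k,\infty)$ if $k$ is negative. Every interval contains a positive or a negative point. This is clear unless $j=0$ on the interval; in that case $f$ continues across it as an odd harmonic function, whose normal derivative cannot vanish identically. These facts define $k_*$. The signs of $J$ follow because $f=\pm|f|$ near the two half-lines.
\end{proof}

From now on $j(t,k)$, $J(t)$ and $k_*(t)$ belong to the flux $\partial_tF(0,t,\cdot)$. They are defined for almost every $t$, and
\[
\Phi(0,t,\cdot)=\int_0^tj\,ds,\qquad\Psi(0,t)=\int_0^tJ\,ds.
\]
By Proposition~\ref{prop:limit}(a), $|k_*|\le H_*/2$. Since $\Phi\ge0$, it follows that $j=0$ for $k>H_*/2$. Since $j\ge0$ for $k<-H_*/2$, the function $(1+k^2)j$ is integrable in $(t,k)$. Hence $J=-4k-|D|j$. The moments $\mathcal J_n:=\frac2\pi\int(-2k)^nj\,dk$ satisfy, almost everywhere,
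\begin{equation}
\mathcal J_0=M_t(0,t),\qquad\mathcal J_1=P_t(0,t),\qquad\mathcal J_2=\mu\mathcal J_0.
\label{eq:moments}
\end{equation}

\subsection{An ordering principle}
Let $B(x,t)$ be the least $b\ge0$ such that $\Phi(x,t,k)=0$ for almost every $k>b$, and put $B(t):=B(0,t)$. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. So, for almost every $t$,
\begin{equation}
j(t,k)=0\quad\text{for almost every }k>B(t).
\label{eq:top}
\end{equation}

The measure $J(t)$ changes sign, and it is not clear in advance what can return to the boundary. The next result gives the control we need. Informally, waves with smaller $k$ travel faster to the right, so they cannot fall back past a wave with larger $k$.

\begin{proposition}\label{prop:order}
For $c\ge0$, the measure $\Theta(t,c):=\int_0^t\mathbf 1_{B(s)>c}\,J(s)\,ds$ is nonnegative on $(-\infty,c)$. If $B(x,t)>c$, then $\Theta(t,c)\ge\Psi(0,t)-\Psi(x,t)$ on $(-\infty,c)$.
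\end{proposition}
\begin{proof}
Take $0\le\phi_1\in C_c^\infty(-\infty,c)$, and a smooth $\phi_2\ge0$ that is positive exactly on $(c,c+H_*)$. Put
\[
R:=\langle\Psi,\phi_1\rangle,\qquad Z:=\int\Phi\phi_2\,dk.
\]
These functions of $(x,t)$ are continuous, lie in $H^1$ on bounded subsets of $\Sigma$, and are nonincreasing in $x$. Also $Z>0$ exactly where $B>c$.

By Lemmas~\ref{lem:flux} and~\ref{lem:sign}, at almost every point and for all rational $v$,
\[
Z_t+vZ_x>0\quad\Longrightarrow\quad R_t+vR_x\ge0,
\]
because the hypothesis forces the stagnation point of $(\partial_t+v\partial_x)F$ to exceed $c$. We claim that
\[
Z_xR_t-Z_tR_x\le0.
\]
If $Z_x<0$, let $v\uparrow-Z_t/Z_x$. If $Z_x=0$ and $Z_t>0$, the implication applies for all $v$, so $R_x=0$. If $Z_x=0$ and $Z_t\le0$, use $R_x\le0$.

Let $h$ be smooth and nondecreasing with $h(0)=0$. Apply Stokes' theorem to the form $h(Z)\,dR$ on $[0,X]\times[0,t]$. This is legitimate for almost every $X$, since $R$ is then absolutely continuous on the boundary and $h(Z)$ can be approximated by smooth functions uniformly and in $H^1$. The side $t=0$ contributes nothing. By \eqref{eq:energy}, $Z(X,\cdot)\le C/X$, so by Proposition~\ref{prop:limit}(b) the contribution of the side $x=X$ tends to zero along a sequence $X\to\infty$. Hence
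\[
0\le\int_0^\infty h(Z)(-R_x)\,dx\le\int_0^th(Z(0,s))\,\langle J(s),\phi_1\rangle\,ds.
\]
Now let $h$ increase to the indicator function of $(0,\infty)$.
\end{proof}

\section{Semiclassical Analysis at the Boundary}\label{sec:boundary}
The plane wave flux $j_c$ has moments $2\eta^2u$, $2\eta^2u^2+\eta^4$ and $2\mu\eta^2u$. We compare $j$ with it through the two quantities
\begin{equation}
\mathcal M_c:=\mathcal J_0-2\eta^2u,\qquad\Pi_c:=\mathcal J_1-u\mathcal J_0-\eta^4,
\end{equation}
both of which vanish if $j=j_c$.

\subsection{The boundary layer inequality}
Pass to a further subsequence along which $e^{-\ii S/\eps}\QN$ and $|\QN|^2$ have weak-$*$ limits $n_1$ and $n_2$. Then $n_2\ge|n_1|^2$, and
\[
V_c:=n_2-2\re(\overline{\mathcal N_c}\,n_1)+|\mathcal N_c|^2\ge0
\]
is the limiting mean square distance from $e^{-\ii S/\eps}\QN$ to $\mathcal N_c$.

\begin{proposition}\label{prop:layer}
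For almost every $t$ and every $c\in[\fb(t),\fc(t)]$, we have $\Pi_c\ge\eta^2H^{-2}V_c$.
\end{proposition}
\begin{proof}
In the variables $y=x/\eps$ and $\tau=t/\eps$, the densities $\rho:=|q|^2$ and $\varpi:=\im(\bar qq_y)$ satisfy
\[
\rho_\tau+2\varpi_y=0,\qquad\varpi_\tau+\mathcal T_y=0,\qquad\mathcal T:=2|q_y|^2+\rho^2-\tfrac12\rho_{yy}=|q_y|^2-\rho^2-\im(\bar qq_\tau).
\]
Fix constants $h$, $\eta>0$ and $u\ge0$ with either $\eta=h$ or $u\le\eta\le h$. Put $a:=\eta^2u$ and
\[
\mathcal Q(\phi):=\phi(1-\eta^2\phi)^2(1-u^2\phi).
\]
Let $\phi(y)$ solve $\phi'=2\sqrt{\mathcal Q(\phi)}$ with $\phi(0)=h^{-2}$; if $\eta=h$, take $\phi$ constant. The function $\phi^{-1/2}$ is the amplitude of the stationary layer. We have $\phi'\ge0$ and $\eta^{-2}-\phi=O(y^{-2})$. With $\lambda:=-\phi'/(2\phi)+\ii a\phi$, the following identity holds:
\begin{equation}
\phi'\mathcal T-4a\phi\phi'\varpi=\phi'\Big[2|q_y-\lambda q|^2+(\rho-\phi^{-1})^2\Big]+\partial_y\Big[-\tfrac12\phi'\rho_y+\Big(\mathcal Q'-\frac{4\mathcal Q}\phi\Big)\rho+\frac1\phi\Big].
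\label{eq:virial}
\end{equation}
To check it, expand the square and use $\phi''=2\mathcal Q'$ and $\phi^2\mathcal Q''-4\phi\mathcal Q'+6\mathcal Q=2\phi-2a^2\phi^4$.

Let $I(t):=\int_0^\infty(\phi\varpi-a\phi^2\rho)\,dx$. The conservation laws and \eqref{eq:virial} give
\begin{equation}
\frac{dI}{dt}\ge\Big[\phi\mathcal T-2a\phi^2\im(\bar qp)+\phi'\re(\bar qp)-\Big(\mathcal Q'-\frac{4\mathcal Q}\phi\Big)|q|^2\Big]_{x=0}+\eta^2-h^2.
\label{eq:dI}
\end{equation}
The function $\phi(x/\eps)-\eta^{-2}$ tends to zero in $L^2\cap L^4$. So \eqref{eq:energy} implies $I\to\eta^{-2}(P-uM)(0,t)$, boundedly. At $x=0$ we have $\mathcal T=|p|^2-H^4+\mu H^2$ for $t>2\eps$. We may therefore pass to the limit in \eqref{eq:dI} in the sense of distributions. For almost every $t$, the quantity $\eta^{-2}(\mathcal J_1-u\mathcal J_0)$ is at least the weak limit of the right side.

Both sides are continuous in $(h,\eta,u)$. The exceptional set of times can thus be chosen independently of these constants. At any other time, take $h=H(t)$ and take $(\eta,u)$ from the state $c$, so that $u^2+2\eta^2=\mu$. Then $H\lambda(0)=\mathcal N_c$, and the right side of \eqref{eq:dI} simplifies to $\eta^2+H^{-2}|p-\lambda(0)q|^2$. Replacing $e^{-\ii S/\eps}p$ and $|p|^2$ by $n_1$ and $n_2$ gives $\eta^2+H^{-2}V_c$, as required.
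\end{proof}

\subsection{A sum rule and its consequences}
In this subsection we fix a time $t>0$ at which \eqref{eq:sign}--\eqref{eq:top} and Proposition~\ref{prop:layer} hold. Let $w$ be the product of a polynomial and a function of the form $\sqrt{((k-k_1)(k_2-k))_+}$. Then $|D|w$ is integrable, and bounded away from $k_1$ and $k_2$. Mollifying $w$ in the relation $J=-4k-|D|j$ gives
\begin{equation}
\int w\,dJ=-\int4kw\,dk-\int j\,|D|w\,dk.
\label{eq:dual}
\end{equation}

\begin{lemma}[sum rule]\label{lem:sum}
For any state $c$ and any $z_0\in\R$, the function $E(z):=(z-z_0)(z-\alpha)r(z)$ satisfies
\begin{equation}
\frac2\pi\Big[\int_{\R\setminus[\alpha,c]}E'j\,dk+\int_\alpha^c(z_0-k)(k-\alpha)\gamma\,dJ\Big]=-\tfrac32u\Pi_c+(c-z_0)(\eta\mathcal M_c-\Pi_c).
\label{eq:sum}
\end{equation}
\end{lemma}
\begin{proof}
Let $E_0$ be the polynomial part of $E$ at infinity. Expansion gives
\[
E_0'(k)=\tfrac34(4k^2+4uk+u^2-2\eta^2)+(c-z_0)(2k+u+\eta).
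\]
The Poisson extension of $w:=(k-z_0)(k-\alpha)\gamma$ is $\im(E-E_0)$. So $|D|w=E_0'-E'\mathbf 1_{\R\setminus[\alpha,c]}$. Apply \eqref{eq:dual} to $(j,J)$ and to $(j_c,J_c)$, and subtract. The left side of \eqref{eq:sum} is then seen to equal $\frac2\pi\int E_0'(j-j_c)\,dk$. Evaluating this with $\mathcal J_2=\mu\mathcal J_0$ and $\mu=u^2+2\eta^2$ gives the right side.
\end{proof}

Taking $z_0=c$ and using Proposition~\ref{prop:layer}, we obtain the basic inequality
\begin{equation}
\int_{\R\setminus[\alpha,c]}e_cj\,dk+\int_\alpha^c\gamma^3\,dJ\le0,\qquad e_c:=3(k+\tfrac12u)r(k)>0,\qquad\fb\le c\le\fc.
\label{eq:basic}
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $c\in[\fb,\fc]$. If $j\ge0$ outside $[\alpha,c]$ and $J\ge0$ on $(\alpha,c)$, then $j=j_c$ and $V_c=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:basic}, $j=0$ outside $[\alpha,c]$ and $J=0$ inside. So $\mathcal P(j-j_c)$ is bounded and harmonic on the complement of the two rays $\R\setminus(\alpha,c)$. It vanishes on these rays, except possibly at their endpoints, and is therefore zero. Hence $\Pi_c=0$, and Proposition~\ref{prop:layer} gives $V_c=0$.
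\end{proof}

\begin{lemma}\label{lem:lower}
If $b\ge0$ and $j=0$ on $(b,\infty)$, then $k_*\ge-\frac79b$.
\end{lemma}
\begin{proof}
We may suppose that $k_*<b$. Write $[k_*,b]=[k_0-l,k_0+l]$ and $y=k-k_0$, and take
\[
w:=(2l-y)\sqrt{(l^2-y^2)_+}\ge0.
\]
Inside the interval $|D|w=2(l-y)\ge0$, and outside it $|D|w\le0$. By \eqref{eq:sign}, $j|D|w\le0$ and $\int w\,dJ\le0$. So \eqref{eq:dual} gives $\int kw\,dk\ge0$. This says that $k_0\ge l/8$, which is the assertion.
\end{proof}

The next lemma is the source of choking.
\begin{lemma}\label{lem:choke}
If $j=0$ on $(\fb_+,\infty)$, then $j=j_\fb$ and $V_\fb=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rigid}, it suffices to show that $k_*\ge\fb_+$. If $\fb\le0$, this is Lemma~\ref{lem:lower} with $b=0$. Suppose then that $\fb>0$ and $k_*<\fb$. By Lemma~\ref{lem:lower}, $k_*>-\fb$. Since $\fb\le\sqrt{\mu/12}$, the number $k_*$ labels a state.

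First use \eqref{eq:sum} with $c=\fb$ and $z_0=k_*$. Here $\alpha\le-\fb<k_*$. For $k<\alpha$ the function $E=-(z_0-k)(\alpha-k)^{3/2}(c-k)^{1/2}$ is increasing, and $j\ge0$. On $(\alpha,c)$ the factor $z_0-k$ has the sign of $J$. So the left side is nonnegative. As $\Pi_\fb\ge0$, we get $\mathcal M_\fb\ge0$.

Next use \eqref{eq:sum} with $c=k_*$ and $z_0=u+\eta=-(3\alpha+c)/2$. Then $c-z_0=-\frac32u$, and the right side equals $-\frac32u\eta\mathcal M_c$. The contributions of $k<\alpha$ and of $(\alpha,c)$ to the left side are again nonnegative. For $c<k<\fb$ we have $k<\sqrt{\mu/12}<z_0/2$, because $z_0\ge\sqrt{\mu/2}$. There $E<0$, and by convexity of $y\mapsto1/y$,
\[
\frac{E'}E=\frac{3/2}{k-\alpha}+\frac{1/2}{k-c}-\frac1{z_0-k}\ge\frac2{k+z_0/2}-\frac1{z_0-k}\ge0.
\]
Thus $E'\le0$ on this interval, where also $j\le0$. The left side is nonnegative, and $\mathcal M_{k_*}\le0$.

We have shown that $\mathcal J_0$ is at least the mass flux of the state $\fb$ and at most that of the state $k_*$. This is impossible, because the mass flux is strictly increasing for $c\le\sqrt{\mu/12}$.
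\end{proof}

\subsection{Confinement of the spectrum}
\begin{lemma}\label{lem:confine}
$B(t)\le K(t)$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
Fix $\varsigma>0$. For almost every $t$,
\[
\int_{K+\varsigma}^\infty e_\fb\,j\,dk\le0.
\]
Indeed, if $k_*\le K+\varsigma$, the integrand is nonpositive. If $k_*>K+\varsigma$, all other contributions to \eqref{eq:basic} with $c=\fb$ are nonnegative.

On $k\ge K+\varsigma$, Assumption~\ref{as:reg} gives $|\partial_te_\fb|\le C_\varsigma t^{-1/2}e_\fb$. Since $K$ is nondecreasing and $\Phi\ge0$, the absolutely continuous function
\[
Y(t):=\int_{K(t)+\varsigma}^\infty e_\fb\,\Phi(0,t,k)\,dk
\]
satisfies $Y'\le C_\varsigma t^{-1/2}Y$ and $Y(0)=0$. Hence $Y=0$. Now let $\varsigma\downarrow0$.
\end{proof}

\subsection{Uniqueness for the semiclassical global relation}
\begin{proposition}\label{prop:unique}
Any two solutions of the semiclassical global relation agree almost everywhere.
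\end{proposition}
\begin{proof}
We apply an Abel transform. For a state $b$ and $0\le c<b$, put
\[
\Gamma(t,c;b):=-\frac\partial{\partial c}\int_c^b\frac{j_b(t,k)}{\sqrt{k-c}}\,dk,
\]
and let $\Gamma:=0$ for $c\ge b$. Set $d:=\eta-u$ and $y:=b-k$. Then $j_b=y^{-1/2}h(y)$, where $h(y):=2y(y-d)\sqrt{2\eta-y}$. Hence
\[
\Gamma(t,c;b)=\int_0^1\sqrt{\frac\tau{1-\tau}}\;h'(\tau(b-c))\,d\tau.
\]
With $s:=2\eta-y$ one finds
\[
\tfrac12s^{3/2}h''=2s^2-(2y-d)s-\tfrac14y(y-d).
\]
For $0\le y\le b$ we have $s\ge\eta$, while each of $2y-d$, $y$ and $y-d$ is at most $\eta$. So $h''>0$, and \emph{$\Gamma$ is decreasing in $c$ on $[0,b)$}.

Differentiating \eqref{eq:jc} along the family \eqref{eq:state} gives $\partial_bj_b=-2\eta d/\gamma$ on $(\alpha,b)$. Therefore
\[
\frac\partial{\partial b}\int_c^b\frac{j_b\,dk}{\sqrt{k-c}}=-2\eta d\int_0^1\frac{d\tau}{\sqrt{\tau(1-\tau)(2\eta-\tau(b-c))}}.
\]
For subsonic states, $d>0$ and $\eta$ is bounded below, and we conclude that
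\begin{equation}
\lim_{c\uparrow b}\Gamma(t,c;b)=-\pi d\sqrt{2\eta},\qquad|\partial_b\Gamma(t,c;b)|\le Cd\quad\text{for }0\le c<b.
\label{eq:Gamma}
\end{equation}

Given a solution $\beta$, let $A(t,c):=\int_0^t\Gamma(s,c;\beta(s))\,ds$. This function is Lipschitz in $t$ and right-continuous in $c$. By its definition and by Abel inversion,
\begin{equation}
\int_c^\infty A(t,c')\,dc'=\int_c^\infty\frac{\Phi_\beta(t,k)}{\sqrt{k-c}}\,dk,\qquad\Phi_\beta(t,k)=\frac1\pi\int_k^\infty\frac{A(t,c)}{\sqrt{c-k}}\,dc.
\label{eq:Abel}
\end{equation}
So \eqref{eq:GR} implies that $A(t,c)=0$ for $c\ge\beta(t)_+$, for almost every $t$.

We claim that $A\ge0$. If not, fix $c$ such that $A(\cdot,c)$ has a negative minimum, attained at time $t$. Let $c'>c$ with $A(t,c')\ne0$, and let $s<t$ be the last zero of $A(\cdot,c')$. Then $\beta>c'$ almost everywhere on $(s,t)$. The monotonicity of $\Gamma$ gives
\[
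A(t,c')\le A(t,c)-A(s,c)\le0.
\]
Thus $A(t,\cdot)$ is nonpositive on $[c,\infty)$ and negative near $c$. By \eqref{eq:Abel}, $\Phi_\beta(t,c)<0$. Since $\Phi_\beta$ is continuous, this contradicts \eqref{eq:GR}.

Now take two solutions, and consider a time at which $\beta_1>\beta_2$. Then $\fb<\fc$, so $\beta_2>0$ and all states in $(\beta_2,\beta_1]$ are subsonic. For $0\le c<\beta_1$,
\[
\partial_t(A_1-A_2)=\mathbf 1_{c\ge\beta_2}\lim_{b\downarrow c}\Gamma(t,c;b)+\int_{\max(c,\beta_2)}^{\beta_1}\partial_b\Gamma(t,c;b)\,db.
\]
For $c\ge\beta_2$ we have $A_2=0\le A_1$, so there $\partial_t|A_1-A_2|=\partial_t(A_1-A_2)$ almost everywhere. By \eqref{eq:Gamma}, for $\Lambda>0$,
\[
\frac d{dt}\int_0^\infty e^{\Lambda c}|A_1-A_2|\,dc\le\int_{\beta_2}^{\beta_1}\Big(\frac C\Lambda-\pi\sqrt{2\eta}\Big)(\eta-u)e^{\Lambda b}\,db.
\]
For large $\Lambda$ the right side is strictly negative. The case $\beta_1<\beta_2$ is symmetric, and the derivative vanishes when $\beta_1=\beta_2$. The integral being differentiated is nonnegative and is zero at $t=0$. Hence $\beta_1=\beta_2$ almost everywhere.
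\end{proof}

\subsection{Proof of Theorem~\ref{thm:DtN}}\label{sec:proof1}
Let $t_1$ be the last time at which $K=0$, with $t_1:=0$ if $K(0)>0$. For almost every $t<t_1$, Lemmas~\ref{lem:confine} and~\ref{lem:choke} give $j=j_\fb$ and $V_\fb=0$.

Let $t>t_1$. Assumption~\ref{as:in} gives $\fc\ge K>0$, and hence $\fb>0$. If $B(t)<\fb(t)$, then \eqref{eq:top} and Lemma~\ref{lem:choke} give $j=j_\fb$, which does not vanish on $(B,\fb)$. This contradicts \eqref{eq:top}. Together with Lemma~\ref{lem:confine} we obtain
\begin{equation}
0<\fb(t)\le B(t)\le K(t)\le\fc(t)\quad\text{for almost every }t>t_1.
\label{eq:range}
\end{equation}
So \eqref{eq:basic} applies with $c=B(t)$. To use Lemma~\ref{lem:rigid}, we must exclude negative values of $J$ below $B(t)$. We do so by combining \eqref{eq:basic} with the ordering principle.

For $0\le c\le\sqrt{\mu(t)/2}$, the state $c$ satisfies
\[
-\tfrac79c-\alpha=\tfrac29c+u\ge\tfrac29\eta\ge\tfrac29\sqrt{\mu/6}\ge2\varsigma
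\]
for a constant $\varsigma>0$. Let $\chi$ be smooth and nondecreasing, positive exactly on $(-\varsigma,\infty)$, and equal to $1$ on $[0,\infty)$. Define the weight
\[
\omega(t,c,k):=e^{\Lambda c}\chi(k+\tfrac79c)\,\gamma^3=\omega_0\omega_1,\qquad\omega_0:=\chi(k+\tfrac79c)(c-k)_+^{3/2},\quad\omega_1:=e^{\Lambda c}(k-\alpha)^{3/2}.
\]
The factor $\omega_0$ is nondecreasing in $c$ and independent of $t$. On its support $k-\alpha\ge\varsigma$, so $\omega_1$ is a smooth positive function of $(\mu,c,k)$ there. Fix $\Lambda$ so large that $\partial_c\omega_1\ge\omega_1$. Then
\begin{equation}
\partial_c\omega\ge\omega\ge0,\qquad|\partial_t\omega|\le C|\mu'|\,\omega,\qquad|\partial_t\partial_c\omega|\le C|\mu'|\,\partial_c\omega.
\label{eq:omega}
\end{equation}

By Lemma~\ref{lem:lower}, both $j$ and $J$ are nonnegative for $k<-\frac79B(t)$. Discarding nonnegative terms from \eqref{eq:basic}, we find
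\begin{equation}
\int\omega(t,B(t),\cdot)\,dJ(t)\le0\quad\text{for almost every }t>t_1.
\label{eq:diss}
\end{equation}
For $t\ge t_1$ define
\[
\mathcal L(t):=\int_{t_1}^t\!\int\omega(t,B(s),\cdot)\,dJ(s)\,ds.
\]
This makes sense because $B(s)\le K(t)\le\sqrt{\mu(t)/2}$. By \eqref{eq:range} and Fubini's theorem,
\begin{equation}
\mathcal L(t)=\int\omega(t,0,\cdot)\,d\Theta(t,0)+\int_0^{K(t)}\!\!\int\partial_c\omega(t,c,\cdot)\,d\Theta(t,c)\,dc.
\label{eq:cake}
\end{equation}
By Proposition~\ref{prop:order}, every term here is nonnegative. Formula \eqref{eq:cake} also holds with $\partial_t\omega$ in place of $\omega$ on both sides. So \eqref{eq:omega} and \eqref{eq:diss} give $\mathcal L'\le C|\mu'|\mathcal L$. Since $\mathcal L(t_1)=0$, we conclude that $\mathcal L=0$.

It follows that, for almost every $c>0$ and all $t$, the measure $\Theta(t,c)$ vanishes on $(-\frac79c-\varsigma,c)$. Differentiate in $t$, for a countable dense set of such $c$. For almost every $t>t_1$ we find that $J(t)=0$ on $(-\frac79B-\varsigma,B)$. Hence $J(t)\ge0$ on all of $(-\infty,B)$. Lemma~\ref{lem:rigid} now gives $j=j_B$ and $V_B=0$.

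Put $\beta:=\fb$ for $t\le t_1$ and $\beta:=B$ for $t>t_1$, changing $\beta$ on a null set so that $\fb\le\beta\le\fc$. Then $\Phi_\beta=\Phi(0,\cdot,\cdot)$, and \eqref{eq:GR} holds because $\Phi\ge0$ and $\beta_+=B$ almost everywhere. So $\beta$ solves the semiclassical global relation. By Proposition~\ref{prop:unique} it is the only solution, and in particular it does not depend on the subsequence. Finally,
\[
\int_0^T|e^{-\ii S/\eps}\QN-\mathcal N_\beta|^2\,dt\to\int_0^TV_\beta\,dt=0
\]
along a subsequence of every sequence, and hence as $\eps\downarrow0$. Proposition~\ref{prop:bound} extends this to all finite exponents.\qed

\subsection{Proof of Corollary~\ref{cor:memory}}
The state $\fb$ has $u\ge\eta$, so $j_\fb>0$ on $(\alpha,\fb)$ and $j_\fb=0$ elsewhere. For $k>0$ and $t>0$ it follows that $\Phi_\fb(t,k)\ge0$, with strict inequality exactly when $k<K(t)$. So $\fb$ solves \eqref{eq:GR} if and only if $\fb_+=K$, that is, if and only if $\fb_+$ is nondecreasing. Formula \eqref{eq:local} is \eqref{eq:N} with $c=\fb$.

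For the last assertion take $H=5$. The first data set has $\mu=12$, so that $\beta=1$. In the second, $\mu=48$ on $[0,t_0]$, then decreases smoothly to $12$ during $[t_0,t_0+1]$, and stays there. Assumption~\ref{as:in} holds, since $K=2<\sqrt6\le\fc$. After adding a constant to $S$, the two sets of data coincide for $t\ge t_0+1$.

For the second set $\beta=2$ on $[0,t_0]$, so $\Phi_\beta(t_0,3/2)$ is a positive multiple of $t_0$. The derivative $\partial_t\Phi_\beta$ is bounded independently of $t_0$. If $t_0$ is large, then $\Phi_\beta(t,3/2)>0$ on $[t_0,t_0+1+L]$, and \eqref{eq:GR} forces $\beta>3/2$ almost everywhere on this interval. The quantity $\im\mathcal N_c=\eta^2u/H$ is strictly decreasing in $c$ for subsonic states, so the two limits differ.\qed

\section{Semiclassical Analysis in the Interior}\label{sec:bulk}
We now know that $\Phi(0,\cdot,\cdot)=\Phi_\beta$ and $J=J_\beta$. Fix $(x,t)\in\Sigma$ and put
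\[
\sigma:=\Phi(0,t,\cdot)-\Phi(x,t,\cdot),\qquad N:=\Psi(0,t)-\Psi(x,t)=x-|D|\sigma.
\]
Then $0\le\sigma\le\Phi_\beta(t,\cdot)$ and $N\ge0$. By Proposition~\ref{prop:limit}(c), it suffices to prove that $\sigma$ is the unique minimizer of $\mathcal E$.

\subsection{Regularity of the limit}
\begin{lemma}\label{lem:reg}
The measure $N$ has a density in $L^{3/2}_{\rm loc}$. The function $\Phi(x,t,\cdot)$ is compactly supported, is continuous, and lies in $H^{1/2}$.
\end{lemma}
\begin{proof}
There is $v>0$ such that $\Phi_\beta$, and hence $\Phi$, vanishes for $k<-v/4$. So $vM-2P=\frac2\pi\int(v+4k)\Phi\,dk$ is nonincreasing in $x$. Conservation of mass gives $M_t+2P_x=0$, and therefore $M_t+vM_x\le0$. Since $M$ is continuous and vanishes at $t=0$, we get $\Phi(X,t,\cdot)=0$ for $X\ge vt$. For large $X$, \eqref{eq:Psi} then gives
\[
0\le N\le\Psi(0,t)-\Psi(X,t)=X+4kt+\int_0^tJ_\beta\,ds.
\]
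By \eqref{eq:jc}, the right side is in $L^{3/2}_{\rm loc}$. Hence $|D|\Phi(x,t,\cdot)\in L^{3/2}(\R)$, and $\Phi(x,t,\cdot)\in W^{1,3/2}(\R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bulk}}
We claim that, for almost every $k$,
\begin{equation}
\mathcal V_t(k,y)-\mathcal V_t(k,\sigma(k))\ge N(k)\,(y-\sigma(k))\quad\text{whenever }0\le y\le\Phi_\beta(t,k).
\label{eq:subgrad}
\end{equation}
This will prove the theorem, since it gives
\[
\mathcal E[\sigma']-\mathcal E[\sigma]\ge\frac12\int(\sigma'-\sigma)\,|D|(\sigma'-\sigma)\,dk
\]
for every competitor $\sigma'$.

Consider first $k>0$. If $B(s)>c>0$, then $J_\beta(s,\cdot)=0$ on $(0,c)$. So $\Theta(t,c)=0$ on $(0,c)$, and Proposition~\ref{prop:order} gives $N=0$ on $(0,B(x,t))$. For $k>B(x,t)$ we have $\sigma=\Phi_\beta(t,\cdot)$ and $N\ge0$. In both ranges \eqref{eq:subgrad} holds.

For $k<0$ we use the fact that
\[
\partial_tF(0,t,z)=\im[(u-2z)r(z)]\ge0\quad\text{in the second quadrant}.
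\]
This amounts to $\arg(z-u/2)+\arg r\ge\pi$. If $k\le-u/2$, both arguments are at least $\pi/2$. If $-u/2<k<0$, the formula $r^2=(z+u/2)^2-\eta^2$ gives $\arg r\ge\arg(z+u/2)\ge\pi-\arg(z-u/2)$. In particular $j_\beta$ and $J_\beta$ are nonnegative for $k<0$.

Let $s\le t$, and apply Lemma~\ref{lem:two} to the path from $(0,s)$ to $(0,t)$ and on to $(x,t)$. For $\re z<0$, the function $F$ is nondecreasing on the first leg and nonincreasing on the second, so its minimum is at an endpoint. Hence $|F(x,t,\cdot)-F(0,s,\cdot)|$ is subharmonic in the left half-plane. The difference is continuous by Lemma~\ref{lem:reg}. Near a point $k<0$ where it is not zero, its normal derivative must therefore have the same sign as its value. With
\[
\sigma_s:=\int_s^tj_\beta\,ds',\qquad N_s:=\int_s^tJ_\beta\,ds',
\]
this says that
\begin{equation}
(\sigma_s-\sigma)(N_s-N)\ge0.
\label{eq:mono}
\end{equation}
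For almost every $k<0$, \eqref{eq:mono} holds for all rational $s$, and by continuity for all $s\in[0,t]$.

Given $0<y<\Phi_\beta(t,k)$, let $s$ be the last time at which $\sigma_s=y$. By \eqref{eq:V}, the left derivative of $\mathcal V_t(k,\cdot)$ at $y$ is $N_s$. By \eqref{eq:mono}, this derivative is at least $N$ if $y>\sigma$ and at most $N$ if $y<\sigma$. Integration gives \eqref{eq:subgrad}.\qed

\section{Concluding Remarks}\label{sec:remarks}
\begin{remark}
Part of the analysis needs no inflow condition. Under Assumption~\ref{as:reg} alone, Lemmas~\ref{lem:choke} and~\ref{lem:confine} show that $e^{-\ii S/\eps}\QN$ converges to the local expression \eqref{eq:local} in $L^2$ of the set $\{t:\fb(t)_+=K(t)\}$, whatever has happened at other times.
\end{remark}

\begin{remark}
For the pulses of \cite{MQ}, each $k$ lies between the two Riemann invariants during a single interval of time. Then $\mathcal V_t(k,y)$ is linear in $y$ on $[0,\Phi_\beta(t,k)]$, and \eqref{eq:E} is a Lax--Levermore problem with an upper and a lower constraint. For data with several humps, $\mathcal V_t(k,\cdot)$ has a corner between successive emissions at level $k$.
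\end{remark}

\begin{remark}
Our results do not cover all data. When Assumption~\ref{as:in} fails, returning waves may reverse the flow at the boundary or push the amplitude there above $H$, and \eqref{eq:basic} is not available for such states. We have also not treated $\mu\le0$ or nonzero initial data. Finally, the proofs use compactness and give no rate of convergence.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:bound}}\label{app:A}
In this appendix $x=0$, and a prime denotes $\eps\,d/dt$. By Assumption~\ref{as:reg}, $q'=-\ii\mu q+\varrho$, where $\varrho$ is uniformly bounded and tends to zero in $L^1(0,T)$.

Let $\psi$ and $\tilde\psi$ solve the second equation of \eqref{eq:Lax} with parameters $z$ and $-z$. Put $X_n:=\psi_n\tilde\psi_n$ for $n=1,2$, and $X_\pm:=\psi_1\tilde\psi_2\pm\psi_2\tilde\psi_1$. Then
\begin{equation}
\begin{split}
X_1'&=-2\ii(2z^2+|q|^2)X_1-2zqX_-+\ii pX_+,\\
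X_2'&=2\ii(2z^2+|q|^2)X_2+2z\bar qX_--\ii\bar pX_+,\\
X_-'&=4z(qX_2-\bar qX_1).
\end{split}
\label{eq:X}
\end{equation}
For any real $C^1$ function $\nu(t)$, the combination $\Xi:=\bar qX_1+qX_2-\ii\big(z+\frac\nu{4z}\big)X_-$ therefore satisfies
\begin{equation}
\Xi'=\ii(2|q|^2-\mu-\nu)(qX_2-\bar qX_1)-2\im(\bar qp)X_++\bar\varrho X_1+\varrho X_2-\frac{\ii\nu'}{4z}X_-.
\label{eq:Xi}
\end{equation}

Because the initial data vanish, the Jost solution equals $(0,1)^{\mathsf T}$ at $t=0$, so it is entire in $z$. If $\delta\le0$ and $k\ge H_*/2$, then \eqref{eq:W} gives $W\ge1$. Hence $m$ is analytic on $\mathcal D$, with $|m|\le1$.

Let $p_*:=\max_{[0,T]}|p|$, which is finite for each $\eps$. On the two boundary rays $z=\pm se^{-\ii\pi/4}$ of $\mathcal D$, we have
\[
m'=-(4s^2+2\ii|q|^2)m+2zq+\ii p-(2z\bar q-\ii\bar p)m^2.
\]
Since $|m|\le1$, it follows that
\begin{equation}
|m|\le C(s+p_*)s^{-2},\qquad\text{and so}\qquad|m|^2\le C(1+p_*)s^{-2}.
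\label{eq:m}
\end{equation}
The function $n:=m-q/(2\ii z)$ satisfies
\begin{equation}
n'=-4s^2n+\ii p-2\ii|q|^2m-(2z\bar q-\ii\bar p)m^2-\frac{q'}{2\ii z}.
\label{eq:n}
\end{equation}
For fixed $\eps$ the last three terms are $O(1/s)$. As $p$ is continuous, $z^2n\to p/4$ along both rays. Also $z^2n=O(|z|^2)$ in $\mathcal D$. By the Phragm\'en--Lindel\"of theorems, $z^2n\to p/4$ uniformly as $z\to\infty$ in $\mathcal D$. Cauchy's theorem for $zn(z)$ on $\mathcal D$ now gives
\begin{equation}
|p|\le C+C\int_{2H_*+1}^\infty\big|q-\ii z(m(z)-m(-z))\big|\,ds,\qquad z=se^{-\ii\pi/4}.
\label{eq:Cauchy}
\end{equation}

On both rays \eqref{eq:W} gives $W'\ge2s^2|\psi|^2$, so $\eps^{-1}\int_0^t|\psi|^2\le|\psi_2(t)|^2/(2s^2)$. Take $\tilde\psi=\psi(-z)$. By the Cauchy--Schwarz inequality,
\[
\frac1\eps\int_0^t|\psi||\tilde\psi|\le\frac{|X_2(t)|}{2s^2}.
\]
Both $X_-$ and $\Xi$ vanish at $t=0$. Integrate the last equation of \eqref{eq:X}, and \eqref{eq:Xi} with $\nu=0$, and divide by $X_2(t)$. This yields
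\[
|m(z)-m(-z)|\le\frac Cs,\qquad\big|q-\ii z(m(z)-m(-z))+\bar q\,m(z)m(-z)\big|\le\frac{C(1+p_*)}{s^2}.
\]
With \eqref{eq:m}, these estimates bound the integrand in \eqref{eq:Cauchy} by $C\min(1,(1+p_*)s^{-2})$. Hence $p_*\le C\sqrt{1+p_*}$, and so $p_*\le C$.

Equations \eqref{eq:m} and \eqref{eq:n} now give $|z^2n|\le C$ on the boundary of $\mathcal D$, uniformly in $\eps$. The maximum principle extends this bound to $\mathcal D$.\qed

\section{Proof of Proposition~\ref{prop:limit}}\label{app:B}
\subsection*{Compactness and monotonicity}
By \eqref{eq:G},
\[
|\nabla_{x,t}(G^\eps-\ii\theta)|\le C(1+|z|)(|q|+|q|^2+|p|).
\]
The last factor is bounded in $L^\infty_tL^2_x$ by \eqref{eq:energy}, and it is bounded at $x=0$ by Proposition~\ref{prop:bound}. So $G^\eps$ is locally bounded and uniformly H\"older continuous of exponent $1/2$ in $x$. Averaging over an $x$-interval of length $|t-s|$ gives the same exponent in $t$. As $G^\eps$ is analytic in $z$, a subsequence converges locally uniformly to a limit $G$. Taking weak limits in the gradient bound gives (b).

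By \eqref{eq:W},
\[
\frac{2\delta}\eps\int_x^{x+\eps}|\psi_2|^2dy\le W\le|\psi_2|^2.
\]
Hence $\frac\eps2\log W\to F$. The function $We^{2\delta(x+4kt)/\eps}$ decreases to $1$ as $x\to\infty$. So $\re(G-\ii\theta)$ is nonnegative and nonincreasing in $x$. At $x=0$ it is at most $Ct(1+|z|)$. Its Herglotz measure thus has a density $\Phi$, which is nonincreasing in $x$ and satisfies $0\le\Phi\le Ct(1+|k|)$. The monotonicity in $t$ asserted in (a) follows from the second identity in \eqref{eq:W}.

\subsection*{Mass and momentum}
Let $z=\ii\kappa$ with $\kappa\ge1$, and put
\[
\mathcal Kf(x):=\frac1\eps\int_x^\infty e^{-2\kappa(y-x)/\eps}f(y)\,dy.
\]
This operator has norm at most $1/(2\kappa)$ on every Lebesgue space, and $2\kappa\mathcal Kf=f+\eps\partial_x\mathcal Kf$. The Riccati equation $\eps m_x=2\kappa m+q-\bar qm^2$ gives $m=-\mathcal K(q-\bar qm^2)$, so $\|m\|_4\le\|q\|_4/\kappa$. Therefore
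\[
G^\eps-\ii\theta=\int_x^\infty\bar q\,\mathcal Kq\,dy+O(\kappa^{-3}),\qquad\mathcal Kq=\frac q{2\kappa}+\frac p{4\kappa^2}+\frac{\eps\partial_y\mathcal Kp}{4\kappa^2}.
\]
Integrate the last term by parts. By \eqref{eq:energy}, the resulting integral is $O(\kappa^{-3})$. The bounds $\|q\|_\infty\le C\eps^{-1/3}$ and $\|\mathcal Kp\|_\infty\le C\eps^{-1/2}$, which also follow from \eqref{eq:energy}, show that the boundary term tends to zero. So does $\re\int_x^\infty\bar qp\,dy=-\eps|q|^2/2$.

Let $(M,P)$ be any limit point of the two integrals in (c) at the point $(x,t)$. We have shown that
\[
(G-\ii\theta)(\ii\kappa)=\frac M{2\kappa}+\frac{\ii P}{4\kappa^2}+O(\kappa^{-3}).
\]
By monotone convergence, the real part of this expansion shows that the Herglotz representation has no linear term, that $\frac2\pi\int\Phi\,dk=M$, and that $\int k^2\Phi\,dk\le C$. Thus
\begin{equation}
G-\ii\theta=\frac1{\pi\ii}\int\frac{\Phi(x,t,l)}{l-z}\,dl.
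\label{eq:Herglotz}
\end{equation}
The imaginary part gives $P=-\frac4\pi\int k\Phi\,dk$. This proves (a) and (c). Moreover $M_t(0,\cdot)$ is the weak-$*$ limit of the bounded functions $2\im(\bar qp)|_{x=0}$.

\subsection*{Energy}
Let $x=0$ and $z=se^{\ii\pi/4}$ with $s$ large. By the symmetry of \eqref{eq:Lax}, the vector $\tilde\psi:=(\overline{\psi_2(-\bar z)},\overline{\psi_1(-\bar z)})^{\mathsf T}$ solves the second equation with parameter $-z$. Take $\nu=2|q|^2-\mu$ in \eqref{eq:Xi}. By Proposition~\ref{prop:bound},
\[
\frac{\psi_1}{\psi_2}=\frac q{2\ii z}+O(s^{-2}),\qquad\frac{\tilde\psi_2}{\tilde\psi_1}=\frac{\bar q}{2\ii z}+O(s^{-2}),
\]
uniformly in $\eps$ and $t$. Hence
\[
\frac\Xi{\psi_2\tilde\psi_1}=\ii z\Big(1-\frac{|q|^2+\mu}{4z^2}+O(s^{-3})\Big),\qquad\frac{X_+}{\psi_2\tilde\psi_1}=1-\frac{|q|^2}{4z^2}+O(s^{-3}).
\]
With the primes of Appendix~\ref{app:A}, equation \eqref{eq:Xi} becomes
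\[
(\log\Xi)'=2\im(\bar qp)\Big(\frac\ii z+\frac{\ii\mu}{4z^3}\Big)+O(s^{-4})+O(|\varrho|+|\nu'|).
\]
The last error tends to zero in $L^1(0,T)$, and $\eps\log\Xi\to G(z)+\overline{G(-\bar z)}$. Integrating in $t$ and using \eqref{eq:Herglotz}, we obtain
\[
\frac{2z}{\pi\ii}\int\frac{\Phi(0,t,l)}{l^2-z^2}\,dl=\frac{\ii M(0,t)}z+\frac\ii{4z^3}\int_0^t\mu M_t\,ds'+O(s^{-4}).
\]
By dominated convergence, the left side equals $\frac{\ii M}z+\frac{2\ii}{\pi z^3}\int l^2\Phi\,dl+o(s^{-3})$. Comparing the terms of order $z^{-3}$ proves (d).\qed

\end{document}
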